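\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent Step #1.}

\begin{document}

\title{Frises and linear recurrences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assem, Reutenauer and Smith showed that a Cartan matrix whose frise satisfies linear recurrences is of Dynkin type when the frise is bounded, and of Euclidean type when it is not. They proved the converse, with rationality over $\N$, outside the exceptional Euclidean types. We give short elementary proofs of both theorems, which do not use the list of diagrams and which cover the exceptional types. The first theorem follows by summing the logarithm of the recursion. For the second, we show that each sequence of a Euclidean frise is exponentially close to a linear recurrent sequence; being integer-valued, it must then satisfy a linear recurrence itself.
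\end{abstract}

\section{Introduction}

A Cartan matrix, together with an acyclic orientation of its graph, determines by a nonlinear recursion one sequence of positive integers for each vertex. This family is called a \emph{frise}, or frieze. Assem, Reutenauer and Smith \cite{ARS} conjectured that the sequences satisfy linear recurrences exactly when the matrix is of Dynkin or Euclidean type. Their Theorem 1 is the necessity of this condition. Their Theorem 2 is its sufficiency, in the stronger form of rationality over $\N$, for all but the exceptional Euclidean types. Keller and Scherotzke \cite{KS} completed the proof of the conjecture. The purpose of this article is to give simpler proofs in both directions.

Theorem 1 is proved in \cite{ARS} by reading an additive function off the precise asymptotics of the sequences. These asymptotics rest on the Skolem--Mahler--Lech theorem and on Kronecker's approximation theorem. Reutenauer \cite{R} obtains them more quickly for $\N$-rational sequences, from a theorem of Berstel. We show that they are not needed. The partial sums of the logarithms of the sequences satisfy one linear identity, Eq.~(\ref{sum}), from which the theorem follows in a few lines. The only property of linear recurrences that we use is that their solutions grow at most exponentially.

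Theorem 2 is proved in \cite{ARS} type by type, by means of the finite type classification of cluster algebras \cite{FZ2}, $SL_2$-tilings and folding. Later treatments of the Euclidean case also separate the types. They use cluster categories \cite{KS}, skein relations and computer calculation \cite{LLMSS}, or Dodgson condensation \cite{P}. Rationality over $\N$ for Euclidean quivers is treated in \cite{R}. All these proofs find algebraic identities between the terms of the frise. We use instead an asymptotic expansion, obtained in the same way for every Euclidean matrix, and we conclude by the pigeonhole principle. In return, we do not get the coefficients of the recurrences. Nor do we treat frises with variables, which are considered in \cite{ARS,KS} but are not part of the two theorems.

Several ingredients are borrowed. Taking logarithms in order to obtain a subadditive or additive function is the idea of \cite{ARS}; Muller \cite{M} also averages logarithms, over a period, to bound Dynkin frises. The growth of the logarithms is related to the Coxeter transformation in \cite{LLMSS}; see \cite{GP} for related growth results on bipartite quivers. The four lemmas below are classical, and we prove each of them. Lemma~\ref{integer} is a case of the Laurent phenomenon \cite{FZ1}, also proved in \cite{R}; we use the congruence argument familiar from Somos sequences \cite{G}. Lemma~\ref{borel} is a case of a theorem of Borel \cite{Bo}; the pigeonhole method goes back to Thue and Pisot, see \cite{Sa}. Lemma~\ref{cone} is a case of a theorem of Soittola \cite{So}; we use an invariant cone, as Lind \cite{L} does for Perron numbers. Lemma~\ref{coxeter} is the defect formula of Dlab and Ringel \cite{DR}, which is also the first step of \cite{KS}. What we contribute is the proof of the unbounded case of Theorem 1 and the asymptotic approach to Theorem 2.

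Apart from textbook facts, we quote only the standard characterization of Dynkin and Euclidean Cartan matrices, which is stated in Section 3.

\section{An introductory example}

The two sequences of the frise of the Kronecker quiver interlace into the sequence $1,1,2,5,13,34,\dots$ defined by $u_0=u_1=1$ and $u_nu_{n+2}=1+u_{n+1}^2$. Let us see why it satisfies a linear recurrence, without guessing one.

The numbers $x_n=\log u_n$ satisfy
\[
x_{n+2}-2x_{n+1}+x_n=\eps_n,\qquad \eps_n=\log(1+u_{n+1}^{-2})>0 .
\]
Thus $x_n$ is convex and grows at least linearly, so that $\eps_n$ is exponentially small. Summing twice gives
\[
u_n=\gamma\lambda^n e^{w_n},\qquad w_n=\sum_{k\ge0}(k+1)\eps_{n+k},
\]
with $\gamma>0$ and $\lambda>1$. Returning to the definition of $\eps_n$, we find that $\eps_n$ and $w_n$ are $O(\lambda^{-2n})$. Hence $u_n=\gamma\lambda^n+O(\lambda^{-n})$. By Lemma~\ref{borel} below, a sequence of integers which is so close to a geometric progression satisfies a linear recurrence.

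For a general Euclidean matrix the proof is the same, except that the substitution back into $\eps_n$ is repeated until the error term tends to $0$.

\section{Frises associated to Cartan matrices}

A \emph{Cartan matrix} is a $d\times d$ integer matrix $C$ such that $C_{ii}=2$, $C_{ij}\le0$ for $i\ne j$, and $C_{ij}=0$ if and only if $C_{ji}=0$. Its graph has an edge $\{i,j\}$ whenever $C_{ij}<0$. Throughout, this graph is connected and carries an acyclic orientation. We number the vertices so that $i\to j$ implies $i<j$. The \emph{frise} is then defined by $a(j,0)=1$ and
\begin{equation}\label{rec}
\begin{gathered}
a(j,n)\,a(j,n+1)=1+P(j,n),\\
P(j,n)=\prod_{i>j}a(i,n)^{|C_{ij}|}\prod_{i<j}a(i,n+1)^{|C_{ij}|}.
\end{gathered}
\end{equation}

A sequence is \emph{rational} if it satisfies a linear recurrence with constant coefficients. It is \emph{$\N$-rational} if it has the form $\alpha M^n\beta$, where the row $\alpha$, the square matrix $M$ and the column $\beta$ have entries in $\N$. Equivalently, its generating series can be built from $\N[z]$ by sums, products and the operation $T\mapsto 1/(1-T)$, applied to series without constant term; see \cite{BR}. An $\N$-rational sequence is rational. The second description shows that a sequence $(u_n)$ over $\N$ is $\N$-rational as soon as, for some $q\ge1$ and $n_0\ge 0$, the $q$ subsequences $(u_{l+qn})_n$ with $n_0\le l<n_0+q$ are $\N$-rational. We call this \emph{merging}. In particular, ultimately periodic sequences over $\N$ are $\N$-rational.

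\begin{theorem}\label{one}
Suppose that the sequences of the frise are rational, or merely that they grow at most exponentially. Then $C$ is of Dynkin type if they are all bounded, and of Euclidean type otherwise.
\end{theorem}

\begin{theorem}\label{two}
If $C$ is of Dynkin or Euclidean type, then every sequence of the frise is $\N$-rational.
\end{theorem}

Theorem~\ref{one} is proved in Section 4 and Theorem~\ref{two} in Section 6.

Vectors are rows unless we say otherwise, and $f>0$ means that all coordinates of $f$ are positive. We use the following facts, due to Vinberg \cite{V} and to Berman, Moody and Wonenburger \cite{BMW}; see \cite[\S\S4.3--4.8]{K}. Theorem~\ref{one} needs only the first.

\begin{itemize}
\item[(A)] $C$ is of Dynkin type if and only if $fC>0$ for some real vector $f>0$. It is of Euclidean type if and only if $fC=0$ for some real vector $f>0$. The two cases exclude each other.
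\item[(B)] In both cases, $CD$ is symmetric for some diagonal matrix $D$ with positive diagonal. In the Dynkin case $CD$ is positive definite. In the Euclidean case it is positive semidefinite, and its kernel is spanned by an integer vector $\delta>0$.
\end{itemize}

\begin{lemma}\label{integer}
The numbers $a(j,n)$ are positive integers.
\end{lemma}

\begin{proof}
They are positive, and we use induction in the order in which Eq.~(\ref{rec}) computes them. The number $a(j,1)=1+P(j,0)$ is an integer if its predecessors are. Let $n\ge1$, assume that all terms preceding $a(j,n+1)$ are integers, and compute modulo $a(j,n)$.

Let $i$ be a neighbour of $j$. If $i>j$, then $a(j,n)$ is a factor of $P(i,n-1)$, so $a(i,n-1)a(i,n)\equiv1$. If $i<j$, then it is a factor of $P(i,n)$, so $a(i,n)a(i,n+1)\equiv1$. Multiplying these congruences, with exponents $|C_{ij}|$, gives $P(j,n-1)P(j,n)\equiv1$. Now $P(j,n-1)\equiv-1$ by Eq.~(\ref{rec}). Hence $P(j,n)\equiv-1$, and $a(j,n+1)$ is an integer.
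\end{proof}

\begin{corollary}\label{dichotomy}
Either the frise is ultimately periodic, or $\max_j a(j,n)$ tends to infinity with $n$.
\end{corollary}

\begin{proof}
In the absence of the second alternative, the vector $(a(1,n),\dots,a(d,n))$ of positive integers takes some value twice. Each of these vectors determines the next.
\end{proof}

\section{Proof of Theorem 1}

Let $x(n)$ and $\eps(n)$ be the vectors with coordinates
\[
x_j(n)=\log a(j,n),\qquad \eps_j(n)=\log\bigl(1+1/P(j,n)\bigr).
\]
By Lemma~\ref{integer}, $x_j(n)\ge0$ and $0<\eps_j(n)\le\log2$. Write $C=E+F$, where $E$ is upper triangular, $F$ is lower triangular, and both have $1$'s on the diagonal. The logarithm of Eq.~(\ref{rec}) is
\begin{equation}\label{log}
x(n+1)E+x(n)F=\eps(n).
\end{equation}
Put $s(N)=x(0)+\dots+x(N-1)$. Since $x(0)=0$, summing over $n<N$ gives
\begin{equation}\label{sum}
s(N)\,C=\eps(0)+\dots+\eps(N-1)-x(N)E .
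\end{equation}

\medskip\noindent\textbf{Case 1.} The frise is bounded. Then $x(N)E$ is bounded, and the $\eps_j(n)$ are bounded below by a positive constant. Hence $s(N)C>0$ for large $N$. Moreover $s(N)>0$, because $a(j,1)\ge2$. By (A), $C$ is of Dynkin type.

\medskip\noindent\textbf{Case 2.} The frise is unbounded. Let $|\cdot|$ be the $\ell^1$-norm. By Corollary~\ref{dichotomy}, $|x(n)|\to\infty$, and therefore $|s(N)|/N\to\infty$. On the other hand $x(N)=O(N)$ by hypothesis, so $s(N)C=O(N)$ by Eq.~(\ref{sum}). A limit point $f$ of $s(N)/|s(N)|$ is thus a nonzero nonnegative vector with $fC=0$. If $f_j=0$, the equation $2f_j=\sum_{i\ne j}f_i|C_{ij}|$ shows that $f$ vanishes at the neighbours of $j$. Since the graph is connected, we must have $f>0$. By (A), $C$ is of Euclidean type. \qed

\section{Two criteria for rationality}

The lemmas of this section concern arbitrary sequences of integers.

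\begin{lemma}\label{borel}
Let $(u_n)$ be a sequence of integers such that
\[
u_n=c_1t_1^n+\dots+c_kt_k^n+O(\rho^n),
\]
where the $c_i$ and $t_i$ are real and $0<\rho<1$. Then $(u_n)$ is rational.
\end{lemma}

\begin{proof}
Write $\prod_i(X-t_i)=X^k+\alpha_1X^{k-1}+\dots+\alpha_k$. Then
\[
\xi_n=u_{n+k}+\alpha_1u_{n+k-1}+\dots+\alpha_ku_n=O(\rho^n).
\]
Choose $T>1$ with $u_n=O(T^n)$, then an integer $H>T^k$, and then $N$ such that $H\sum_{n\ge N}|\xi_n|<1$.

To each $(q_0,\dots,q_{s-1})\in\{0,\dots,H-1\}^s$ associate the $k$ integers $\sum_iq_iu_{n+i}$, $N\le n<N+k$. As $s\to\infty$ these integers are $O(T^s)$, so they form $O(T^{ks})$ different $k$-tuples. For large $s$ this is less than $H^s$, and two choices give the same $k$-tuple. Subtracting, we get integers $q_i$, not all zero, with $|q_i|<H$, such that $b_n=\sum_iq_iu_{n+i}$ vanishes for $N\le n<N+k$. For every $n\ge N$,
\[
|b_{n+k}+\alpha_1b_{n+k-1}+\dots+\alpha_kb_n|=\Bigl|\sum_iq_i\xi_{n+i}\Bigr|<1 .
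\]
Since the $b_n$ are integers, it follows by induction that $b_n=0$ for all $n\ge N$. This is a linear recurrence for $(u_n)$.
\end{proof}

\begin{lemma}\label{cone}
Let $u=(u_n)$ be a rational sequence over $\N$ such that $u_n/\lambda^n\to\gamma$, where $\lambda>0$ and $\gamma>0$. Then $u$ is $\N$-rational.
\end{lemma}

\begin{proof}
Let $S$ be the shift of sequences and $V$ the real span of the $S^mu$, $m\ge0$. The elements of $V$ satisfy a common recurrence, so they are determined by a fixed number of initial terms. Hence $V$ has finite dimension, it is closed under termwise limits, and termwise convergence is its usual convergence. The integer sequences in $V$ form a lattice $\Lambda$ which spans $V$.

Let $e$ be the sequence $(\lambda^n)$. As $n\to\infty$, we have $\lambda^{-n}S^n(S^mu)\to\gamma\lambda^me$. Thus $e\in V$, and there is a linear form $\varphi$ such that
\[
\lambda^{-n}S^ng\to\varphi(g)\,e\qquad\text{for all } g\in V,
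\]
with $\varphi(e)=1$ and $\varphi(u)=\gamma$.

The sequences $g\in V$ with $\varphi(g)>0$ and with positive initial term form an open cone containing $e$. In this cone choose $g_1,\dots,g_t\in\Lambda$ generating a convex cone $K$ which has $e$ in its interior; this is possible because $\mathbf Q\Lambda$ is dense in $V$. If $\varphi(g)>0$, then $S^ng\in K$ for all large $n$. We may therefore fix $q\ge1$ such that $S^qg_i\in K$ for all $i$, and $S^lu\in K$ for all $l\ge q$. In particular, $S^q$ maps the additive monoid $K\cap\Lambda$ into itself.

This monoid is generated by the finitely many points $h_1,\dots,h_m$ of $\Lambda$ which have the form $\sum_i\tau_ig_i$ with $0\le\tau_i\le1$. For $l\ge q$, write $S^lu=\sum_i\alpha_ih_i$ and $S^qh_i=\sum_jM_{ij}h_j$ with coefficients in $\N$, and let $\beta_i\in\N$ be the initial term of $h_i$. Then $u_{l+qn}=\alpha M^n\beta$. The lemma follows by merging.
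\end{proof}

\section{Proof of Theorem 2}

\subsection{The Coxeter transformation}

We keep the notation of Section 4, and let $C$ be of Dynkin or Euclidean type. The integer matrix $\Phi=-FE^{-1}$ is the \emph{Coxeter transformation}. Eq.~(\ref{log}) reads $x(n+1)=x(n)\Phi+\eps(n)E^{-1}$. Hence, for any $p\ge1$,
\begin{equation}\label{iterate}
x(n+p)=x(n)\Phi^p+R(n),\qquad R(n)=\sum_{k=0}^{p-1}\eps(n+k)E^{-1}\Phi^{p-1-k}.
\end{equation}
In the Euclidean case, let $v$ be the column $D\delta^T$. By (B), we have $v>0$, $Cv=0$ and $\delta C=0$, and $C$ has rank $d-1$.

\begin{lemma}\label{coxeter}
There exists $p\ge1$ such that $\Phi^p=I$ in the Dynkin case, and $\Phi^p=I+\kappa\,(Ev)\,\delta$, for some real $\kappa\ne0$, in the Euclidean case.
\end{lemma}

\begin{proof}
Put $G=ED$. Since $CD$ is symmetric, $FD=G^T$. Thus $\Phi=-G^TG^{-1}$ and $\Phi G\Phi^T=G$. It follows that $\Phi$ preserves the quadratic form of $CD=G+G^T$. An isometry of a Euclidean space which preserves a lattice of full rank has finite order. This settles the Dynkin case.

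In the Euclidean case, the identity $I-\Phi=CE^{-1}$ gives $\delta\Phi=\delta$. The same argument, applied to $\R^d/\R\delta$ and to the image of $\Z^d$, shows that $\Phi^p-I=c\,\delta$ for some $p\ge1$ and some column $c$. This matrix commutes with $\Phi$, so $\Phi c=c$, that is, $CE^{-1}c=0$. Therefore $c=\kappa Ev$ for some $\kappa$.

Finally, $\delta Ev=\delta G\delta^T=\frac12\delta\,CD\,\delta^T=0$. The rows of $C$ span the hyperplane orthogonal to $v$, so $\delta E=yC$ for some $y$. Then $y\Phi=y-\delta$ and $y\Phi^p=y-p\delta\ne y$. Hence $\kappa\ne0$.
\end{proof}

From now on $p$ is given by this lemma, and ``periodic'' applied to a coefficient means periodic with period $p$.

\subsection{The Dynkin case}

By Eq.~(\ref{iterate}), $x(n+p)-x(n)=R(n)$ is bounded. The frise thus grows at most exponentially. Since $C$ is not of Euclidean type, the frise is bounded, by Theorem~\ref{one}. By Corollary~\ref{dichotomy} it is ultimately periodic, and hence $\N$-rational.

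\subsection{The Euclidean case}

Let $\sigma(n)=\sum_{m<n}\eps(m)v$. Multiplying Eq.~(\ref{sum}) by $v$ gives $x(n)Ev=\sigma(n)$. Thus Eq.~(\ref{iterate}) becomes
\begin{equation}\label{drift}
x(n+p)-x(n)=\kappa\,\sigma(n)\,\delta+R(n).
\end{equation}
We also note that, by Eq.~(\ref{rec}),
\begin{equation}\label{eps}
\eps_j(n)=-\log\Bigl(1-\frac1{a(j,n)\,a(j,n+1)}\Bigr).
\end{equation}

\step1 We show that $\eps(n)$ is exponentially small. The sequence $\sigma$ is increasing, its increments are bounded, and $\sigma(1)>0$. Whether it converges or tends to infinity, we have $\sigma(n+p)-\sigma(n)=o(\sigma(n))$. Since $\eps(n)>0$ and $v>0$, we also have $R(n)=O(\sigma(n+p)-\sigma(n))$. So Eq.~(\ref{drift}) gives
\[
\frac{x(n+p)-x(n)}{\sigma(n)}\longrightarrow\kappa\delta .
\]
Recall that $\kappa\ne0$ and that $\sigma(n)\ge\sigma(1)$ for $n\geq1$. If $\kappa$ were negative, $x_j(n)$ would tend to $-\infty$, which is impossible. Hence $\kappa>0$, and $x_j(n+p)-x_j(n)$ is ultimately bounded below by a positive constant. Each $a(j,n)$ thus grows at least exponentially, and by Eq.~(\ref{eps}), $\eps(n)=O(r_0^n)$ for some $r_0\in(0,1)$.

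\step2 We solve Eq.~(\ref{drift}). By Step 1, $\sigma$ has a finite limit $\sigma_\infty>0$. Define
\begin{equation}\label{w}
\eta(n)=R(n)-\kappa\Bigl(\sum_{m\ge n}\eps(m)v\Bigr)\delta,\qquad w(n)=-\sum_{k\ge0}\eta(n+kp).
\end{equation}
Both are $O(r_0^n)$. We have $x(n+p)-x(n)=\kappa\sigma_\infty\delta+\eta(n)$ and $w(n+p)-w(n)=\eta(n)$. Hence $x(n)-w(n)-(n/p)\kappa\sigma_\infty\delta$ has period $p$. Taking exponentials,
\begin{equation}\label{shape}
a(j,n)=\gamma_j(n)\,\lambda_j^n\,e^{w_j(n)},
\end{equation}
where $\gamma_j$ is positive and periodic, and $\lambda_j=\exp(\kappa\sigma_\infty\delta_j/p)>1$.

\step3 We expand $w$ to all orders. For $0<r<1$, let $\A_r$ be the set of real sequences of the form
\[
u_n=\sum_i\pi_i(n)\,t_i^n+O(r^n),
\]
where the sum is finite, possibly empty, the $\pi_i$ are periodic and $0<t_i<1$. This set is closed under the following operations:
\begin{itemize}
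\item[(i)] linear combinations, products and the shift;
\item[(ii)] $u_n\mapsto\sum_{k\ge0}u_{n+kp}$, and hence also $u_n\mapsto\sum_{m\ge n}u_m$;
\item[(iii)] $u_n\mapsto e^{u_n}-1$ and, when all $u_n<1$, $u_n\mapsto-\log(1-u_n)$.
\end{itemize}
Indeed, (i) is clear, and (ii) sends $\pi(n)t^n$ to $\pi(n)t^n/(1-t^p)$. For (iii), note that $u_n=O(t^n)$ for some $t<1$. Up to $O(r^n)$, each of the two functions may therefore be replaced by a Taylor polynomial without constant term, and (i) applies.

Put $\theta=\max_j\lambda_j^{-2}<1$, and suppose that all the $\eps_j$ lie in $\A_r$. By Eq.~(\ref{w}), (i) and (ii), so do all the $w_j$. By Eq.~(\ref{shape}),
\[
\frac1{a(j,n)\,a(j,n+1)}=\frac{\lambda_j^{-2n}}{\lambda_j\gamma_j(n)\gamma_j(n+1)}\,(1+u_n),
\]
where $u_n=e^{-w_j(n)-w_j(n+1)}-1$ lies in $\A_r$. Because of the factor $\lambda_j^{-2n}$, the right-hand side lies in $\A_{\theta r}$. By Eq.~(\ref{eps}) and (iii), all the $\eps_j$ then lie in $\A_{\theta r}$.

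Step 1 starts this induction at $r=r_0$. We conclude that the $\eps_j$, and with them the $w_j$, lie in $\A_r$ for every $r\in(0,1)$.

\step4 Fix $j$ and choose $r<1/\lambda_j$. Since $e^{w_j}-1\in\A_r$, Eq.~(\ref{shape}) shows that for each $l=0,\dots,p-1$,
\[
a(j,l+pn)=c_1t_1^n+\dots+c_kt_k^n+O(\rho^n),\qquad \rho=(\lambda_jr)^p<1,
\]
with real $c_i$ and $t_i$. These numbers are integers by Lemma~\ref{integer}, so they form a rational sequence by Lemma~\ref{borel}. By Eq.~(\ref{shape}) again,
\[
a(j,l+pn)/\lambda_j^{pn}\longrightarrow\gamma_j(l)\lambda_j^l>0,
\]
so this sequence is $\N$-rational by Lemma~\ref{cone}. Merging over $l$, we find that $(a(j,n))_n$ is $\N$-rational. \qed

\end{document}
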